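\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,booktabs}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cons}[thm]{Construction}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IC}{\mathit{IC}}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}
\title[Cohomology of minimal models]{From Hypersurface Flips to the Cohomology of Minimal Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
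\keywords{Minimal models, flips, intersection cohomology.}
\subjclass[2020]{14E30 (Primary), 14C30, 14M25, 55N33 (Secondary)}

\begin{abstract}
We construct, in every dimension at least five, a smooth projective variety $X$ of general type whose unique minimal model has, in its intersection cohomology, a simple Hodge structure no Tate twist of which occurs in $X$. We prove that this cannot happen in dimension at most four. We also give a flop of a smooth Calabi--Yau fivefold which creates the intermediate Jacobian of a cubic threefold, and a smooth family whose minimal models have monodromy of infinite order and so admit no simultaneous resolution.
\end{abstract}
\maketitle

\section{Introduction}

We determine the dimensions in which the Hodge structures of a minimal model are controlled by those of the smooth varieties birational to it. A minimal surface has the smallest cohomology in its birational class, and Koll\'ar~\cite{Kol89} proved that threefold flips and flops preserve intersection cohomology. In any dimension, \emph{smooth} birational minimal models have the same Betti and Hodge numbers, by work of Batyrev~\cite{Bat}, Kontsevich, Wang~\cite{Wan98} and Ito~\cite{Ito}. Wang~\cite{Wan98,Wan02} raised the problems of deciding in what sense minimal models have minimal cohomology, and of extending these comparisons to singular models.

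Intersection cohomology is the natural theory in which to study the singular case. Already toric flops can change the number of algebraic classes, so we formulate the problem in a weak form, ignoring both multiplicities and degrees.

\begin{dfn}
A smooth projective variety $X$ \emph{accounts for} a projective variety $Y$ if every simple Hodge substructure of $\IH^\bullet(Y)$ is a Tate twist of a Hodge substructure of $H^\bullet(X)$.
\end{dfn}

By the decomposition theorem, $X$ accounts for $Y$ whenever there is a birational \emph{morphism} $X\to Y$. The issue is whether this survives flips and flops. We show that it does not, in two steps.
\begin{enumerate}
\item We embed a Fano hypersurface $Z$ in a toric hypersurface $X^-$ so that crossing a wall of the secondary fan replaces $Z$ by a line. The resulting variety $X^+$ gains a copy of the middle cohomology of $Z$.
\item We let $Z$ acquire a node while $X^-$ stays quasi-smooth. Monodromy then shows that this cohomology was not already present in $X^-$.
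\end{enumerate}

The description of flips by torus quotients of hypersurfaces is due to Reid~\cite{Rei92} and Brown~\cite{Brown}. Our equations are locally of the form $g_d+g_{d+1}+\cdots$, with $g_{d+1}$ non-zero at the singular points of $\{g_d=0\}$, as for the superisolated singularities of Luengo~\cite{Lue}. That flops need not preserve smoothness goes back to Matsuki~\cite{Mat}.

\begin{thm}\label{thm:main}
A smooth projective variety of dimension at most four accounts for each of its minimal models. For every $n\geq5$ there is a smooth projective $n$-fold of general type which has a unique minimal model, and does not account for it.
\end{thm}

The same threshold governs the comparison of two minimal models.

\begin{thm}\label{thm:flop}
Birational minimal models of dimension at most four have isomorphic Hodge structures on intersection cohomology, up to summands $\QQ(-2)$ in the middle degree of a fourfold. There is a smooth Calabi--Yau fivefold $X$ with a minimal model $Y$ such that
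\[
\IH^5(Y)\cong H^5(X)\oplus H^3(Z)(-1)
\]
for a smooth cubic threefold $Z$, and $X$ does not account for $Y$.
\end{thm}

The degeneration used in the second step has a geometric consequence.

\begin{thm}\label{thm:family}
There is a smooth projective family of fivefolds of general type over a pointed curve $(S,0)$ whose minimal models form a family $\cX^+\to S$ with the following properties. The monodromy around $0$ on $\IH^5$ of the fibres has infinite order, and $\cX^+$ has no projective simultaneous resolution near $0$ after any finite base change.
\end{thm}

We make no claim about the minimality of the cohomology of smooth minimal models. The minimal models which violate it below are singular.

\subsection*{Conventions}
We work over $\CC$, and cohomology has rational coefficients. A \emph{minimal model} is a projective variety with $\QQ$-factorial terminal singularities and nef canonical class. We normalise the intersection complex $\IC_Y$ to be $\QQ$, in degree zero, on the smooth locus. Thus $\IH^k(Y)=H^k(Y,\IC_Y)$, and $\IC_Y=\QQ_Y$ if $Y$ has quotient singularities. We use freely that polarisable rational Hodge structures are semisimple.

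\section{Intersection cohomology and hypersurface flips}

We first recall the properties of intersection complexes that we need.

\begin{thm}[\cite{BBD,Sai88,Sai90}]\label{thm:decomposition}
Let $Y$ be a variety of dimension $n$.
\begin{enumerate}
\item The complex $\IC_Y[n]$ is Verdier self-dual, and for $j>0$ the support of $\cH^j(\IC_Y)$ has dimension less than $n-j$.
\item The complex $\IC_Y[n]$ underlies a pure Hodge module. If $Y$ is projective, then $\IH^k(Y)$ is a polarisable Hodge structure of weight $k$ and hard Lefschetz holds. Moreover $H^k(B,\IC_Y|_B)$ has weights at most $k$ for every closed $B\subset Y$.
\item If $f\colon W\to Y$ is projective and birational, then $Rf_*\IC_W\cong \IC_Y\oplus\cK$, compatibly with Hodge structures. Here $\cK$ is a sum of shifted intersection complexes of local systems on proper subvarieties of $Y$.
\end{enumerate}
\end{thm}

\subsection{Two torus quotients}

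Fix weights $w=(w_0,\ldots,w_m)$ and integers $d,e$ from one row of Table~\ref{tbl:data}, and set
\[
n:=m+1,\qquad a:=w_0+\cdots+w_m-d.
\]
In each row $n$ is odd, $a\geq2$, $w_0=1$, and every $w_i$ divides both $d$ and $e$.

\begin{table}[ht]
\begin{tabular}{ccccccc}
Case & $w$ & $d$ & $e$ & $n$ & $a$ & $K_{X^\pm}$\\ \midrule
I & $(1,1,1,1,1)$ & $3$ & $3$ & $5$ & $2$ & $\cO(0,0)$\\
II & $(1,1,2,2,3)$ & $6$ & $6$ & $5$ & $3$ & $\cO(2,3)$\\
III & $(1,1,1,1,1,1,1)$ & $3$ & $1$ & $7$ & $4$ & $\cO(-4,-2)$
\end{tabular}
\medskip
\caption{Numerical data for the three constructions.}
\label{tbl:data}
\end{table}

\begin{cons}\label{cons:flip}
Let $\TT=(\CC^\star)^2$ act on $\CC^{m+4}$ with weight matrix
\[
\begin{array}{cccccc}
x_0&\cdots&x_m&y_1&y_2&z\\ \midrule
w_0&\cdots&w_m&0&0&1\\
0&\cdots&0&1&1&1
\end{array}
\]
The chambers $\langle(1,0),(1,1)\rangle$ and $\langle(1,1),(0,1)\rangle$ give the projective simplicial toric varieties
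\[
A^-=\{x\neq0,\ (y,z)\neq0\}/\TT,\qquad A^+=\{y\neq0,\ (x,z)\neq0\}/\TT.
\]
Classes in the interior of a chamber are ample on the corresponding quotient. A polynomial of bidegree $(d+e,e)$ has the form
\[
F=z^eg(x)+\sum_{k=1}^e z^{e-k}F_k(x,y),
\]
where $g$ has degree $d$ and $F_k$ has bidegree $(d+k,k)$. We assume $g\neq0$, and let $X^\pm\subset A^\pm$ be the zero locus of $F$. Set
\[
Z:=X^-\cap\{y=0\}\cong\{g=0\}\subset\PP(w),\qquad C:=\{x=0\}\subset X^+.
\]
Then $\dim Z=n-2$, $C\cong\PP^1$, and $X^-\setminus Z=X^+\setminus C$.
\end{cons}

We call $F$ \emph{quasi-smooth} if $F$ and $dF$ have no common zero on $\{x\neq0,\ (y,z)\neq0\}$. Likewise $g$ is quasi-smooth if $dg$ vanishes only at $x=0$.

To compare $X^-$ and $X^+$, introduce a variable $u$ of bidegree $(0,0)$, and a third grading in which $u,z$ have degree one and $x,y$ have degree zero. The quotient of $\{x\neq0,\ y\neq0,\ (u,z)\neq0\}$ by $(\CC^\star)^3$ is a projective toric variety. Let $W$ be the hypersurface in it defined by
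\[
\tilde F=z^eg(x)+\sum_{k=1}^e u^kz^{e-k}F_k(x,y).
\]
Since $F(x,uy,z)=\tilde F$ and $F((u^{w_i}x_i),y,z)=u^d\tilde F$, these two substitutions define morphisms
\[
X^-\xleftarrow{\ p\ }W\xrightarrow{\ q\ }X^+.
\]
Both are isomorphisms away from $E:=\{u=0\}\cong Z\times\PP^1$. We have $E=p^{-1}(Z)=q^{-1}(C)$, and $p$ and $q$ restrict to the two projections of $E$.

\begin{lem}\label{lem:terminal}
If $F$ is quasi-smooth, then $X^-$ and $X^+$ are irreducible, $\QQ$-factorial and terminal, with canonical class $\cO(e-a-1,e-3)$. In Cases I and III, $X^-$ is smooth.
\end{lem}
\begin{proof}
The variety $X^-$ has quotient singularities. It is connected because it is an ample divisor in $A^-$, so it is irreducible. In Cases I and III the action defining $A^-$ is free, and $X^-$ is smooth.

In Case II a non-trivial element $(t_1,t_2)$ of a stabiliser has $t_1$ of order two or three, and $t_2\in\{1,t_1^{-1}\}$. It preserves $F$, which has bidegree $(12,6)$, and so acts trivially on the normal line to $\{F=0\}$. It also acts trivially on the tangent space to the orbit. Its age on a local chart of $X^-$ therefore equals its age on $\CC^{8}$. The variables $x_i$ alone contribute $3/2$ if $t_1$ has order two, and $2$ if $t_1$ has order three. Thus there are no quasi-reflections, and $X^-$ is terminal by the Reid--Tai criterion~\cite{Rei87}.

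The open set $\{z\neq0\}\subset A^+$ is smooth and contains $C$. In it, $X^+$ is a hypersurface which is smooth away from $C$, and $C$ has codimension $n-1\geq4$ in $X^+$. A local complete intersection which is regular in codimension three is factorial~\cite[XI, 3.14]{SGA2}. Hence $X^+$ is normal, irreducible and $\QQ$-factorial. The canonical class follows by adjunction.

Finally, $p^*\cO(\alpha,\beta)=\cO(\alpha,\beta,\beta)$ and $q^*\cO(\alpha,\beta)=\cO(\alpha,\beta,\alpha)$, while $E$ has degree $(0,0,1)$. Thus
\[
p^*K_{X^-}-q^*K_{X^+}\sim_\QQ(a-2)E.
\]
On a resolution of $W$ both sides are exceptional over $X^+$, so they are equal as divisors. Since $a\geq2$, discrepancies over $X^+$ are at least those over $X^-$. The two varieties have the same exceptional valuations, and so $X^+$ is terminal.
\end{proof}

The class $\cO(1,1)$ contracts $Z$ and $C$ to the same point. The map $X^-\dashrightarrow X^+$ is a flop in Case I, and a flip in Cases II and III.

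\subsection{Crossing the wall}

If $g$ is quasi-smooth, the Lefschetz theorem~\cite{Dol} and Poincar\'e duality show that the only odd cohomology of $Z$ is $H^{n-2}(Z)$.

\begin{pro}\label{pro:wall}
If $F$ and $g$ are quasi-smooth, there are isomorphisms of Hodge structures
\[
\IH^n(X^+)\cong H^n(W)\cong H^n(X^-)\oplus H^{n-2}(Z)(-1).
\]
\end{pro}
\begin{proof}
The restriction of $\tilde F$ to $u=0$ is $z^eg$, so $W$ has quotient singularities. By Theorem~\ref{thm:decomposition} and proper base change,
\[
Rp_*\QQ_W\cong\QQ_{X^-}\oplus\QQ_Z(-1)[-2].
\]
This gives the second isomorphism.

Write $Rq_*\QQ_W\cong \IC_{X^+}\oplus\cK$. The complex $\cK$ is supported on $C$, and $\cH^j(\cK)$ is a summand of the constant sheaf on $C$ with fibre $H^j(Z)$. Since $\cK$ is a sum of shifted intersection complexes, it follows that
\[
\cK\cong\bigoplus_j\QQ_C^{\oplus r_j}[-j],\qquad r_j\leq b_j(Z).
\]
Both $Rq_*\QQ_W[n]$ and $\IC_{X^+}[n]$ are self-dual, and hence so is $\cK[n]$. This means that $r_j=r_{2n-2-j}$. In particular
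\[
r_{n-2}=r_n\leq b_n(Z)=0,
\]
and therefore $r_j=0$ for every odd $j$. As $C\cong\PP^1$, the complex $\cK$ has no hypercohomology in odd degrees. Since $n$ is odd, the first isomorphism follows.
\end{proof}

\section{Minimal models of dimension at most four}\label{sec:low}

In low dimensions, intersection cohomology is nearly determined by any large smooth open set.

\begin{pro}\label{pro:low}
Let $Y$ be a projective variety of dimension $n$, and $U\subset Y$ a smooth dense open set. The natural map
\[
\Gr^W_kH^k_c(U)\longrightarrow \IH^k(Y)
\]
is injective. Suppose that $Y$ is terminal, $n\leq4$, $Y\setminus U$ has codimension at least two, and $k\geq n$. Then the cokernel is zero, except when $k=n=4$, in which case it is a sum of copies of $\QQ(-2)$.
\end{pro}
\begin{proof}
Set $B:=Y\setminus U$, and consider the exact sequence of mixed Hodge structures
\[
H^{k-1}(B,\IC_Y)\to H^k_c(U)\to \IH^k(Y)\to H^k(B,\IC_Y).
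\]
The first term has weights less than $k$, which proves injectivity.

We now bound the last term, for $k\geq n$. The singular locus $\Sigma\subset B$ of a terminal variety has dimension at most $n-3$. Divide $B$ into $B\setminus\Sigma$, a finite set, and a smooth curve $\Sigma^\circ\subset\Sigma$ on which the cohomology sheaves of $\IC_Y$ are local systems. The curve is empty unless $n=4$. It suffices to consider the compactly supported cohomology of each piece.

On $B\setminus\Sigma$ the complex is $\QQ$. Its cohomology vanishes above degree $2n-4$, and in that degree is a sum of copies of $\QQ(2-n)$. Note that $2n-4\leq n$, with equality only if $n=4$. The finite set contributes only in degrees less than $n$, by Theorem~\ref{thm:decomposition}.

On $\Sigma^\circ$ the cohomology sheaves vanish above degree two. The only contribution in degree at least four is therefore $H^2_c(\Sigma^\circ,\cH^2(\IC_Y))$, in degree four. This is a quotient of the sum of the twisted stalks $\cH^2(\IC_Y)_s(-1)$, taking one point $s$ on each component. Let $\pi$ be a resolution of $Y$. The stalk at $s$ is a summand of $H^2(\pi^{-1}(s))$. Terminal singularities are rational, so $R^2\pi_*\cO=0$. The exponential sequence then shows that $H^2(\pi^{-1}(s))$ is spanned by Chern classes of line bundles. It is thus a sum of copies of $\QQ(-1)$, as required.
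\end{proof}

\begin{proof}[Proof of the first assertions of Theorems~\ref{thm:main} and~\ref{thm:flop}]
Let $Y$ be a minimal model of dimension $n\leq4$, birational to a terminal projective variety $X$. On a common resolution $V$, with maps $f$ to $X$ and $h$ to $Y$, write
\[
K_V=f^*K_X+D_X=h^*K_Y+D_Y.
\]
Each of $D_X$ and $D_Y$ is effective, and its components are exactly the corresponding exceptional divisors. The divisor $D_X-D_Y$ is $f$-nef, and $f_*(D_Y-D_X)$ is effective. The negativity lemma~\cite[Lemma~3.39]{KM} gives $D_Y\geq D_X$. Hence no divisor of $Y$ is exceptional over $X$. There is therefore a smooth open set $U\subset Y$, with complement of codimension at least two, which is also an open subset of $X$.

Suppose that $X$ is smooth, and apply Proposition~\ref{pro:low} to both compactifications of $U$. For $k\geq n$ we find that $\IH^k(Y)$ embeds in $H^k(X)$, apart from copies of $\QQ(-2)$ when $k=n=4$. These are Tate twists of $H^0(X)$. Hard Lefschetz treats the degrees $k<n$, so $X$ accounts for $Y$.

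Suppose instead that $X$ is also a minimal model. By symmetry we may choose $U$ so that $X\setminus U$ has codimension at least two. For $k\geq n$, both $\IH^k(X)$ and $\IH^k(Y)$ then agree with $\Gr^W_kH^k_c(U)$, up to copies of $\QQ(-2)$ when $k=n=4$. We conclude again by hard Lefschetz.
\end{proof}

\section{Constructions in dimension at least five}\label{sec:high}

\subsection{A nodal degeneration}

We return to the data of Table~\ref{tbl:data}, and first degenerate $Z$.

\begin{lem}\label{lem:pencil}
There is a pencil $g_t=g_0-tx_0^d$ of forms of degree $d$ such that
\begin{enumerate}
\item $g_t$ is quasi-smooth for all but finitely many $t$;
\item every non-zero critical point of $g_0$ has $x_0\neq0$; and
\item the monodromy around $t=0$ on $H^{n-2}(Z_t)$, where $Z_t:=\{g_t=0\}$, has infinite order.
\end{enumerate}
\end{lem}
\begin{proof}
For general constants $c_i$, the polynomial
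\[
G:=\sum_{i=1}^m\big(x_i^{d/w_i}+c_ix_i\big)
\]
has non-degenerate critical points with distinct critical values. Homogenise $G-\tau$ in degree $d$ using $x_0$, and let $Z^\tau\subset\PP(w)$ be the resulting hypersurface. Its section $Z_\infty$ by $x_0=0$ is a quasi-smooth Fermat hypersurface, independent of $\tau$. Hence $Z^\tau$ is quasi-smooth, except for one node in the chart $x_0\neq0$ when $\tau$ is a critical value.

Fix a regular value $\tau$. The gradient of $G$ is bounded away from zero outside a compact set. So $\CC^m$ is obtained from $G^{-1}(\tau)$, up to homotopy, by attaching cells along the vanishing cycles~\cite{Broughton}. These cycles therefore span $H_{m-1}(G^{-1}(\tau))$. Since $m$ is even and $\dim Z_\infty=m-2$, we have $H^{m-3}(Z_\infty)=0$. By the Gysin sequence, $H^{m-1}(Z^\tau)$ injects into $H^{m-1}(G^{-1}(\tau))$. Thus the vanishing cycles also span $H_{m-1}(Z^\tau)$.

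This group is non-zero. Indeed, by~\cite{Ste}, $H^{m-1-j,j}(Z^\tau)$ is the part of degree $jd-a$ of the Jacobian ring. This gives $h^{2,1}=5$ in Case I, $h^{2,1}=8$ in Case II, and $h^{3,2}=21$ in Case III.

Choose a critical value $\tau_0$ whose vanishing cycle $\delta$ is non-zero in $H_{m-1}(Z^\tau)$, and let $g_t$ be the homogenisation of $G-\tau_0-t$. The intersection form on this group is skew-symmetric and non-degenerate. By the Picard--Lefschetz formula, the $k$th power of the monodromy sends $\gamma$ to $\gamma\pm k\langle\gamma,\delta\rangle\delta$. The monodromy therefore has infinite order.
\end{proof}

The terms of $F$ which are linear in $y$ prevent this node from being a singularity of $X^-$.

\begin{lem}\label{lem:smooth}
For general $F_1,\ldots,F_e$, the polynomial
\[
F^t:=z^eg_t+\sum_{k=1}^ez^{e-k}F_k
\]
is quasi-smooth for all $t$ in a Zariski neighbourhood of $0$.
\end{lem}
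\begin{proof}
Quasi-smoothness is an open condition, as $A^-$ is proper, so we take $t=0$. The monomials $x_i^{(d+e)/w_i}y_j^e$ have no common zero on $\{x\neq0,\ y\neq0\}$. By Bertini's theorem, $F^0$ defines a smooth hypersurface there.

Along $y=0$ we have $z\neq0$. Writing $F_1=y_1h_1(x)+y_2h_2(x)$, a singular point on this locus satisfies $dg_0=0$ and $h_1=h_2=0$. The first condition holds at only finitely many points of $\PP(w)$, all with $x_0\neq0$. Since $h_1$ may contain the monomial $x_0^{d+1}$, a general $h_1$ vanishes at none of them.
\end{proof}

Fix such a neighbourhood $S$ of $0$, on which $g_t$ is also quasi-smooth for $t\neq0$. Construction~\ref{cons:flip} gives projective families $\cX^-$, $\cX^+$ and $\cW$ over $S$.

The family $\cX^-\to S$ is \'etale locally trivial. Indeed, it is locally the quotient of a smooth family by a finite group acting on the fibres, and we may linearise the action using $t$ as one of the co-ordinates. Let $\cX\to\cX^-$ be the functorial resolution, which is projective and commutes with smooth morphisms~\cite[Theorem~3.36]{Kol07}. Then $\cX\to S$ is smooth and projective, and each fibre $X_t$ is a resolution of $X_t^-$. In Cases I and III we have $\cX=\cX^-$.

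\begin{pro}\label{pro:new}
Let $B$ be a smooth projective variety, possibly a point, and let $\Delta\subset S$ be a small disc centred at $0$. For all but countably many $t\in\Delta\setminus\{0\}$, the variety $X_t\times B$ does not account for $X_t^+\times B$.
\end{pro}
\begin{proof}
Set $V_t:=H^{n-2}(Z_t)$, let $N:=\dim V_t$, and define
\[
H_t:=\bigoplus_{k\text{ odd}}H^k(X_t\times B)\big(\tfrac{k-n+2}{2}\big)^{\oplus N}.
\]
These are variations of Hodge structure of weight $n-2$. The first is defined on $\Delta\setminus\{0\}$, and the second on the whole of $\Delta$. By Proposition~\ref{pro:wall} and the K\"unneth formula, $V_t(-1)$ is a summand of $\IH^n(X_t^+\times B)$. Hence, if $X_t\times B$ accounts for $X_t^+\times B$, there is an injective morphism of Hodge structures $V_t\to H_t$.

Suppose this holds for uncountably many $t$. Trivialise the local system $H$ on $\Delta$, and the local system $V$ on the universal cover $\tilde\Delta$ of $\Delta\setminus\{0\}$. There are countably many $\QQ$-linear injections $\varphi\colon V\to H$. For each, the points of $\tilde\Delta$ at which it preserves the Hodge filtrations form a closed analytic subset, which is either countable or all of $\tilde\Delta$. Thus some $\varphi$ is a morphism of Hodge structures at every point.

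Morphisms of Hodge structures are strict. The Hodge filtration of $V$ at a point of $\tilde\Delta$ is therefore the preimage under $\varphi$ of that of $H$, and depends only on the image of the point in $\Delta$. It follows that the monodromy of $V$ preserves this filtration. It also preserves a polarisation and a lattice, so it has finite order. This contradicts Lemma~\ref{lem:pencil}.
\end{proof}

\subsection{Varieties of general type}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:main}]
Take Case II. Let $B$ be a point, or a smooth projective variety with ample canonical class. Choose $t$ as in Proposition~\ref{pro:new}, and set
\[
X:=X_t\times B,\qquad Y:=X_t^+\times B.
\]
These have dimension $5+\dim B$. By Lemma~\ref{lem:terminal}, $X_t^+$ is terminal with canonical class $\cO(2,3)$, which is ample on $A^+$. Hence $Y$ is terminal and $K_Y$ is ample. It is $\QQ$-factorial, since each of its singularities is either a quotient singularity or a hypersurface singularity regular in codimension three.

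Thus $Y$ is both a minimal model and the canonical model of $X$. Any other minimal model has a crepant birational morphism to $Y$. This morphism is small because $Y$ is terminal, and is then an isomorphism because $Y$ is $\QQ$-factorial. So $Y$ is the unique minimal model of $X$, and $X$ does not account for it.
\end{proof}

\begin{rem}
Ordinary cohomology behaves no better. The proof of Proposition~\ref{pro:new} gives a simple summand of $H^3(Z_t)$ no twist of which occurs in $H^\bullet(X_t)$, and hence none in its summand $H^\bullet(X_t^-)$. In the Grothendieck group of Hodge structures, the Euler characteristics satisfy
\[
[X_t^+]=[X_t^-]-[Z_t]+[\PP^1].
\]
This summand therefore occurs in a weight graded piece of $H^\bullet(X_t^+)$.
\end{rem}

\subsection{Calabi--Yau fivefolds}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:flop}]
Take Case I, let $B$ be a point, and choose $t$ as in Proposition~\ref{pro:new}. By Lemma~\ref{lem:terminal}, $X:=X_t^-$ is smooth, $Y:=X_t^+$ is $\QQ$-factorial and terminal, and both have trivial canonical class. As $X$ is an ample divisor in a smooth toric variety, it is simply connected and $H^i(X,\cO_X)=0$ for $0<i<5$. The variety $Z_t$ is a smooth cubic threefold. The result follows from Propositions~\ref{pro:wall} and~\ref{pro:new}.
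\end{proof}

\section{Connection to simultaneous resolution}

Let $f\colon\cX^+\to S$ be the family of \S\ref{sec:high}, in any of the three cases. After shrinking $S$, we may assume that $\IC_{\cX^+}$ restricts to $\IC_{X_t^+}$ for $t\neq0$, and that $R^nf_*\IC_{\cX^+}$ is a local system on $S\setminus\{0\}$. Its stalks are the groups $\IH^n(X_t^+)$.

\begin{pro}\label{pro:monodromy}
The monodromy of $R^nf_*\IC_{\cX^+}$ around $0$ has infinite order. Let $(S',0')\to(S,0)$ be a non-constant morphism of smooth pointed curves. Then there is no projective birational morphism $\cY\to\cX^+\times_SS'$ with $\cY$ smooth over $S'$.
\end{pro}
\begin{proof}
Over $S\setminus\{0\}$ the total space $\cW$ has quotient singularities. By the decomposition theorem, $R^nf_*\IC_{\cX^+}$ is a summand of the local system with stalks $H^n(W_t)$. By Proposition~\ref{pro:wall} the two have the same rank, and so coincide. The Gysin maps from $E_t=Z_t\times\PP^1$ embed the local system with stalks $H^{n-2}(Z_t)(-1)$ in the latter. The first claim now follows from Lemma~\ref{lem:pencil}.

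Suppose that $\cY$ exists. Near $0'$, the map $S'\to S$ is \'etale away from $0'$. On this punctured neighbourhood, the decomposition theorem makes the pull-back of $R^nf_*\IC_{\cX^+}$ a summand of the local system with stalks $H^n(Y_s)$. This has trivial monodromy around $0'$, since $\cY\to S'$ is smooth and proper. Hence a power of the original monodromy is trivial, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Take the smooth family $\cX\to S$ of Case II. Lemma~\ref{lem:terminal} does not require $g$ to be quasi-smooth, so $X_t^+$ is the minimal model of $X_t$ for every $t\in S$, including $t=0$. Now apply Proposition~\ref{pro:monodromy}.
\end{proof}

\begin{rem}
In Case III the class $-K_{X_t^-}=\cO(4,2)$ is ample. Thus $\cX^-\to S$ is a smooth family of Fano sevenfolds whose flips have monodromy of infinite order. Wi\'sniewski's proof that nef cones are constant in smooth families of Fano manifolds~\cite{Wis} uses the topological triviality of the family. De Fernex--Hacon~\cite{dFH} and Totaro~\cite{Tot} study the corresponding question for the other Mori chambers. Case III shows that the cohomology need not remain locally constant after the first flip, even if one uses intersection cohomology. It does not decide whether the chambers themselves can jump.
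\end{rem}

\begin{thebibliography}{99}
\bibitem{Bat} V.~Batyrev, \emph{Birational Calabi--Yau $n$-folds have equal Betti numbers}, New trends in algebraic geometry, London Math. Soc. Lecture Note Ser. 264, 1999.
\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{Broughton} S.~A.~Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. 92 (1988).
\bibitem{Brown} G.~Brown, \emph{Flips arising as quotients of hypersurfaces}, Math. Proc. Cambridge Philos. Soc. 127 (1999).
\bibitem{dFH} T.~de Fernex and C.~Hacon, \emph{Rigidity properties of Fano varieties}, Current developments in algebraic geometry, MSRI Publ. 59, 2011.
\bibitem{Dol} I.~Dolgachev, \emph{Weighted projective varieties}, Lecture Notes in Math. 956, 1982.
\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland, 1968.
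\bibitem{Ito} T.~Ito, \emph{Birational smooth minimal models have equal Hodge numbers in all dimensions}, Fields Inst. Commun. 38, 2003.
\bibitem{Kol89} J.~Koll\'ar, \emph{Flops}, Nagoya Math. J. 113 (1989).
\bibitem{Kol07} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, 2007.
\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, 1998.
\bibitem{Lue} I.~Luengo, \emph{The $\mu$-constant stratum is not smooth}, Invent. Math. 90 (1987).
\bibitem{Mat} K.~Matsuki, \emph{Weyl groups and birational transformations among minimal models}, Mem. Amer. Math. Soc. 116 (1995).
\bibitem{Rei87} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, 1987.
\bibitem{Rei92} M.~Reid, \emph{What is a flip?}, unpublished notes, 1992.
\bibitem{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. 24 (1988).
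\bibitem{Sai90} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. 26 (1990).
\bibitem{Ste} J.~Steenbrink, \emph{Intersection form for quasi-homogeneous singularities}, Compositio Math. 34 (1977).
\bibitem{Tot} B.~Totaro, \emph{Jumping of the nef cone for Fano varieties}, J. Algebraic Geom. 21 (2012).
\bibitem{Wan98} C.-L.~Wang, \emph{On the topology of birational minimal models}, J. Differential Geom. 50 (1998).
\bibitem{Wan02} C.-L.~Wang, \emph{$K$-equivalence in birational geometry}, arXiv:math/0204160.
\bibitem{Wis} J.~Wi\'sniewski, \emph{Rigidity of the Mori cone for Fano manifolds}, Bull. Lond. Math. Soc. 41 (2009).
\end{thebibliography}
\end{document}
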